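# Multiuser Diversity without Feedback: On the Sum Capacity of Continuous-Time Noncoherent Fading Broadcast Channels

Claude

*Autonomous unpublished manuscript*

**Abstract—**A transmitter that knows the Rayleigh-fading channels of $K$ users can serve each of them near a fading peak, and its sum capacity grows as $\log\log K$. This multiuser-diversity gain is generally attributed to feedback. We show that it can be obtained in full with no feedback and no channel knowledge at either end.

We consider band-limited continuous-time underspread Rayleigh-fading channels that satisfy the wide-sense stationary uncorrelated-scattering (WSSUS) assumption. For one transmit antenna, multipath channels, and almost every choice of path delays, we determine the noncoherent sum capacity per unit bandwidth at every SNR $\rho$, in the limit of large bandwidth, many users, and small spread. It equals $\mathbb E\log(1+\rho(\sum_p|a_p|)^2)$, where the $a_p$ are the path gains, as if the paths always added in phase. With $M$ antennas and sufficiently many paths, it equals $M\log((\rho/M)\log K)+o(1)$, which is also the value under perfect noncausal channel knowledge. At fixed bandwidth, arbitrarily small displacements of the Doppler shifts raise the sum capacity of statistically identical users from that of a single link to this same value. Unlike single-user capacity, sum capacity is therefore sensitive to the fine details of the channel model at every SNR.

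## I. Introduction and Summary of Results

In the *noncoherent* setting, the terminals know the law of the fading but not its realization. High-SNR capacity in this setting depends on features of the law that no measurement can determine, such as the support of the Doppler spectrum [2]. Durisi, Morgenshtern, and Bölcskei [1] showed that this dependence is harmless for a single underspread link. At practical SNR values, the capacity of such a link is close to that of the AWGN channel, whatever the details of its scattering function.

We ask whether the same is true for a downlink with $K$ users. If the transmitter knows the fading, it can schedule a user whose channel is strong [3], [4]. With $M$ antennas, the sum capacity then grows as $M\log\log K$ [5]. Partial feedback preserves this growth [5], [6]. Without feedback, the standard conclusion is that the gain disappears: statistically identical receivers can decode each other's messages, so the sum capacity is that of one user [7, Ch. 6]. For memoryless fading, studied in [8], users with the same marginal fading law are statistically identical.

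Jafar [9] observed that this argument fails when the users' channels have different memory. His *blind interference alignment* was extended by Gou, Wang, and Jafar [10], who used switched receive antennas to obtain the pre-log $MK/(M+K-1)$. These are results on spatial multiplexing at high SNR. They give no gain in a single-antenna broadcast channel, whose coherent pre-log is one whether or not the transmitter knows the fading.

This paper shows that memory can replace feedback as a source of multiuser diversity, at any fixed SNR $\rho$. All users have the same Rayleigh marginal law and a fixed antenna. There are three results.

1. For one transmit antenna and underspread multipath channels with generic delays, the many-user wideband sum capacity is the ergodic capacity evaluated at the *peak* of the frequency response (Theorem 2).
2. With about $(\log K)^3$ paths, the noncoherent sum capacity per unit bandwidth is within $o(1)$ of the sum capacity under perfect channel knowledge, for every $M$ (Theorem 3).
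3. At fixed bandwidth, the same rate results from arbitrarily small perturbations of any sufficiently underspread scattering function (Theorem 3).

The mechanism is visible in a single parity check. Suppose that there are $K+1$ slots, numbered $0,\dots,K$, such that user $k$ sees one channel gain in slot $k$ and a second gain in all the other slots. Send the packet of user $k$ in slot $k$, and the modulo-two sum of all packets in slot $0$. User $k$ recovers its packet if *either* of its two gains is large. The packet rate can thus be matched to the better gain, at the price of one slot in $K+1$, although the transmitter does not know which gain is better.

To select among more than two gains, we use the combinatorial pattern of [10] on decoded packets. Finite-field versions of blind alignment appear in private information retrieval [11]. We then show that ordinary WSSUS channels contain the required slots. Generic delays were used for interference alignment in [12], and matching of quantized channel states in [13]. The discretization by Weyl-Heisenberg (WH) sets, with explicit control of self-interference, follows [1].

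Our results concern ultimate limits and do not give a practical scheme. The transmitter must know the scattering functions very accurately, and the bandwidth or delay of our codes grows at least exponentially in $K$.

*Notation:* Logarithms are natural. We write $\mathbb T^N=(\mathbb R/\mathbb Z)^N$ and $\mathbf e(\theta)=(e^{-j2\pi\theta_p})_{p=1}^N$ for $\theta\in\mathbb T^N$. The superscript $H$ denotes the adjoint, $\preceq$ the positive-semidefinite order, and $\|\cdot\|_{\rm HS}$ the Hilbert-Schmidt norm. Multiplication by the indicator of a set $\mathcal I$ is written $1_{\mathcal I}$. Finally, $\delta[\cdot]$ is the Kronecker delta and $(x)_+=\max\{x,0\}$.

## II. System Model

### A. Channel and Signal Model

A transmitter with $M$ antennas serves $K$ single-antenna users. User $k$ receives

$$
y_k(t)=\sum_{m=1}^M(\mathbb H_{k,m}x_m)(t)+w_k(t),\qquad
(\mathbb H_{k,m}x)(t)=\iint x(t-\tau)e^{j2\pi\nu t}\,S_{k,m}(d\tau,d\nu). \tag{1}
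$$

Here $w_k$ is proper white Gaussian noise with unit spectral density. The spreading measures $S_{k,m}$ are independent, zero-mean, and proper Gaussian, with

$$
\mathbb E[S_{k,m}(\mathcal A)S_{k,m}(\mathcal A')^*]=\mu_k(\mathcal A\cap\mathcal A').
$$

The *scattering measure* $\mu_k$ is a probability measure on $[0,\tau_0]\times[-\nu_0,\nu_0]$. Its density, if it has one, is the scattering function. The *spread* is $\Delta=2\tau_0\nu_0>0$.

We always assume that the Doppler marginal of $\mu_k$ has a density. By the Riemann-Lebesgue lemma, all correlations then decay in time. The fading, being Gaussian, is therefore mixing under time shifts.

The time-varying transfer functions are

$$
h_{k,m}(t,f)=\iint e^{j2\pi(\nu t-\tau f)}\,S_{k,m}(d\tau,d\nu).
$$

For every $k$, $t$, and $f$, the vector $\mathbf h_k(t,f)=(h_{k,m}(t,f))_{m=1}^M$ has law $\mathcal{CN}(\mathbf 0,\mathbf I_M)$.

### B. Multipath Channels with Incommensurate Delays

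We call (1) an *$N$-path channel* if $\mu_k=\sum_{p=1}^N\delta_{\tau_{k,p}}\otimes s_p(\nu)\,d\nu$. In this case,

$$
(\mathbb H_{k,m}x)(t)=\sum_{p=1}^Na_{k,m,p}(t)\,x(t-\tau_{k,p}),
$$

with independent stationary Gaussian path gains. The Doppler spectra $s_p$ and the powers $\sigma_p^2=\int s_p$ are common to all users. The users differ only in their delay vectors $\boldsymbol\tau_k=(\tau_{k,p})_p$. If $\mathbf A_k(t)$ is the $M\times N$ matrix of path gains, then $\mathbf h_k(t,f)=\mathbf A_k(t)\mathbf e(f\boldsymbol\tau_k)$.

**Definition 1.** The delays are *incommensurate with phase torus* $\mathbb G\subseteq\mathbb T^N$ if the closure of $\{(f\boldsymbol\tau_1,\dots,f\boldsymbol\tau_K)\bmod 1:f\in\mathbb R\}$ is $\mathbb G^K$.

The set $\mathbb G$ is a closed connected subgroup, hence a torus. By Kronecker's theorem, the closure in Definition 1 is the annihilator of the integer relations among the delays. This gives two examples.

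- If the $KN$ delays are linearly independent over $\mathbb Q$, as they are for almost every choice, they are incommensurate with $\mathbb G=\mathbb T^N$.
- If $\boldsymbol\tau_k=\alpha_k\boldsymbol\tau$ for a fixed profile $\boldsymbol\tau$, the delays are incommensurate for almost every $(\alpha_1,\dots,\alpha_K)$. Here the users differ only in their delay spread.

## III. Sum Capacity

### A. Codes and Capacity

A code of duration $D$ maps independent uniform messages, with $\lceil e^{DR_k}\rceil$ values for user $k$, to signals $x_1,\dots,x_M$. These signals are band-limited to $[-W/2,W/2]$ and satisfy $\sum_m\mathbb E\|x_m\|^2\le PD$. User $k$ observes $y_k$ on $[0,D]$. The SNR is $\rho=P/W$, and it is held fixed when $W\to\infty$.

The *noncoherent sum capacity* $C$ is the supremum of $\sum_kR_k$ over code sequences whose error probabilities vanish as $D\to\infty$. The codes may depend on $\mu_1,\dots,\mu_K$, but there is no feedback and no terminal is told the fading. We define $C_{\rm full}\ge C$ in the same way, except that every terminal knows all past and future fading, and the energy constraint is also averaged over the fading.

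### B. Main Results

For $M=1$, let $a_p\sim\mathcal{CN}(0,\sigma_p^2)$ be independent, and put

$$
G=\max_{\theta\in\mathbb G}\Big|\sum_{p=1}^Na_pe^{-j2\pi\theta_p}\Big|^2. \tag{2}
$$

For incommensurate delays, $G$ has the law of the peak gain $\sup_f|h_{k,1}(t,f)|^2$. If $\mathbb G=\mathbb T^N$, then $G=(\sum_p|a_p|)^2$.

**Theorem 2.** Let $M=1$, and fix $\rho>0$, the path powers, and $\mathbb G$. For every $\epsilon>0$ there exist $\Delta_0>0$ and $K_0$ with the following property. Every $N$-path channel with these powers, with $\Delta\le\Delta_0$, and with $K\ge K_0$ users whose delays are incommensurate with phase torus $\mathbb G$ satisfies

$$
\limsup_{W\to\infty}\Big|\frac CW-\mathbb E\log(1+\rho G)\Big|\le\epsilon .
$$

For $N$ paths of equal power and $\mathbb G=\mathbb T^N$, we have $\mathbb EG=1+\pi(N-1)/4$, whereas the mean gain of every user is $1$.

**Theorem 3.** Fix $M\ge1$ and $\rho>0$, and let

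$$
c_K=M\log\Big(\frac\rho M\log K\Big).
$$

There is a sequence $\epsilon_K=\mathcal O(\log\log K/\sqrt{\log K})$ such that, for every sufficiently large $K$ and some $\Delta_0=\Delta_0(K,M,\rho)>0$, the following statements hold.

i) For all $W$ and all scattering measures, $C_{\rm full}/W\le c_K+\epsilon_K$.

ii) Every $N$-path channel with $\Delta\le\Delta_0$, with $\sum_p\sigma_p^4\le(\log K)^{-3}$, and with delays linearly independent over $\mathbb Q$ satisfies
$$\liminf_{W\to\infty}C/W\ge c_K-\epsilon_K .$$

iii) Let $\mu$ be a scattering measure and $W$ a bandwidth with $2\nu_0\max\{\tau_0,1/W\}\le\Delta_0$, and let $\eta>0$. There are maps $\Phi_k$ with $|\Phi_k(\nu)-\nu|\le\eta$ such that the images $\mu_k$ of $\mu$ under $(\tau,\nu)\mapsto(\tau,\Phi_k(\nu))$ are scattering measures on the same rectangle and give
$$C/W\ge c_K-\epsilon_K .$$
If $\mu$ has a density, so do the $\mu_k$.

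### C. Upper Bounds on Sum Capacity

Each of the following bounds is obtained by constructing one receiver that can simulate all users.

**Theorem 4.**

i) If $\mu_1=\dots=\mu_K$, then
$$
C\le(W+2\nu_0)\log\Big(1+\frac P{W+2\nu_0}\Big). \tag{3}
$$

ii) For all scattering measures and all $\gamma\ge2$,
$$
\frac{C_{\rm full}}W\le M\log\Big(1+\frac{\rho\gamma}M\Big)+\sqrt{2e\rho K\gamma^Me^{-\gamma}}. \tag{4}
$$

iii) For $M=1$ and an $N$-path channel with incommensurate delays and $\Delta\le1$,
$$
\limsup_{W\to\infty}\frac CW\le\mathbb E\log(1+\rho G)+c\,\Delta^{1/6}, \tag{5}
$$
where $c$ depends only on $\rho$ and $N$.

*Proof:* See Appendix A. ∎

The bound (5) is the converse part of Theorem 2. Setting $\gamma=\log K+(M+1)\log\log K$ in (4) proves Theorem 3(i).

## IV. A Lower Bound on Sum Capacity

### A. Outline

We first describe a packet code that each user can decode from any one of $L$ classes of packets. We then discretize the channel and place the packets in the time-frequency plane. This yields a lower bound in terms of the probability that some class has a strong channel. Finally, we give two placements for which a user's channel is nearly constant within each of its classes.

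### B. A Packet Code

Fix $L\ge2$. Let $\mathcal U$ be the set of $u\in\{0,\dots,L-1\}^K$ with at most one zero coordinate. Its size is

$$
U=(L-1)^{K-1}(K+L-1).
$$

Write $u_{-k}$ for $u$ with coordinate $k$ removed. User $k$ has $(L-1)^{K-1}$ data packets $\mathsf d_k(v)$, $v\in\{1,\dots,L-1\}^{K-1}$, which are bit strings of a common length. For each $u\in\mathcal U$, form the packet

$$
\mathsf c(u)=\begin{cases}\mathsf d_k(u_{-k}),&\text{if }u_k=0,\\[2pt] \bigoplus_{k=1}^K\mathsf d_k(u_{-k}),&\text{if }u\text{ has no zero coordinate.}\end{cases} \tag{6}
$$

We call $u_k$ the *label* of this packet for user $k$.

**Lemma 5.** For every $k$ and every $l\in\{0,\dots,L-1\}$, the packets $\{\mathsf c(u):u_k=l\}$ determine all data packets of user $k$.

*Proof:* For $l=0$, these packets are the data packets. Let $l\ne0$, and let $u$ have $u_k=l$ and no zero coordinate. Let $u^{(k')}$ be $u$ with coordinate $k'$ set to zero. Then

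$$
\mathsf d_k(u_{-k})=\mathsf c(u)\oplus\bigoplus_{k'\ne k}\mathsf c(u^{(k')}),
$$

and every packet on the right has label $l$ for user $k$. ∎

The code carries $K/(K+L-1)$ data packets per transmitted packet. It matters that the sum in (6) is a sum of bit strings. Adding waveforms, as in [10], would divide the transmit power among $K$ terms, and cancelling them would accumulate noise. The sum in (6) costs no power.

### C. The Discretized Channel

Fix $\beta\in(0,1/12)$. Let $g$ be a Schwartz function with orthonormal integer translates and with spectrum in $[-(1+\beta)/2,(1+\beta)/2]$, that is, a root-Nyquist pulse with smooth roll-off. For $T>0$ and $F=(1+2\beta)/T$, the WH set

$$
g_{i,n}(t)=T^{-1/2}g(t/T-i)\,e^{j2\pi nFt}
$$

is orthonormal. We use the *subbands* $n$ with $(|n|+1/2)F\le W/2$. Their number lies between $W/F-2$ and $W/F$.

Time is divided into *blocks* of $\ell$ pulses. The *tile* in block $s$ and subband $n$ consists of the pulses $g_{i,n}$ with $s\ell\le i<(s+1)\ell$. We identify it with its position $z=(s\ell T,nF)$.

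Each packet will occupy $B$ tiles. Each antenna sends its own instance of the code (6), and the other antennas are treated as noise. For $\mathbf h\in\mathbb C^M$, the corresponding rate is

$$
I_m(\mathbf h)=\log\bigg(1+\frac{|h_m|^2}{M/\rho+\sum_{m'\ne m}|h_{m'}|^2}\bigg).
$$

**Definition 6.** A *group* is a family of distinct tiles $z(u,b)$, with $u\in\mathcal U$ and $1\le b\le B$. Given $r>0$, the group is *favorable* for $(k,m)$ if there is a label $l$ such that

$$
\frac1B\sum_{b=1}^BI_m\big(\mathbf h_k(z(u,b))\big)>r\qquad\text{for all }u\in\mathcal U\text{ with }u_k=l. \tag{7}
$$

A *schedule* is a deterministic collection of disjoint groups that is periodic in time and occupies at least $(1-\beta)W/F$ tiles in every block.

**Theorem 7.** Fix $M,K,L,B,r,\rho$, and $\beta$. There exist $\ell$ and $\xi_0>0$, depending only on these parameters, with the following property. Let $\max\{\nu_0T,\tau_0/T\}\le\xi_0$. Suppose there is a schedule such that, for every $(k,m)$, the probability that a group is favorable, averaged over the groups of one period, is at least $q$. Then

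$$
\frac CW\ge\frac{MKr}{K+L-1}\,(q-12\beta). \tag{8}
$$

*Proof:* See Appendix B. ∎

### D. Lower Bounds that are Explicit in the Channel Parameters

In an $N$-path channel, the delays determine the phase $nF\boldsymbol\tau_k$ of user $k$ in subband $n$. The transmitter does not know which phases are strong. It does know that subbands with nearly equal phases have nearly equal gains. For incommensurate delays, all combinations of the users' phases occur, so it can assign a phase to every label of every user.

Let $\mathbf A_1,\dots,\mathbf A_B$ be independent copies of the path-gain matrix. Let $\theta_{l,b}$ be independent and uniform on $\mathbb G$, and independent of these matrices. Define

$$
q_*=\Pr\bigg[\max_{0\le l<L}\frac1B\sum_{b=1}^BI_1\big(\mathbf A_b\mathbf e(\theta_{l,b})\big)>r\bigg]. \tag{9}
$$

**Corollary 8.** Fix $M,K,L,B,r,\rho$, and $\beta$. There is $\Delta_0>0$ such that every $N$-path channel with incommensurate delays and $\Delta\le\Delta_0$ satisfies

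$$
\liminf_{W\to\infty}\frac CW\ge\frac{MKr}{K+L-1}\,(q_*-13\beta). \tag{10}
$$

*Proof:* See Appendix C. ∎

The second placement works in time and needs no limit in $W$. For $\mathbf h\sim\mathcal{CN}(\mathbf 0,\mathbf I_M)$, conditioning on $h_2,\dots,h_M$ gives

$$
\psi(r):=\Pr[I_1(\mathbf h)>r]=\exp\Big(-\frac M\rho(e^r-1)-(M-1)r\Big). \tag{11}
$$

**Corollary 9.** Fix $M,K,L,r,\rho$, and $\beta$. There is $\Delta_0>0$ such that, for all $\mu$, $W$, and $\eta$ as in Theorem 3(iii), there are measures $\mu_k$ of the form described there with

$$
\frac CW\ge\frac{MKr}{K+L-1}\Big(1-(1-\psi(r))^L-13\beta\Big). \tag{12}
$$

*Proof:* See Appendix D. ∎

## V. Many-User Analysis of the Lower Bound

### A. A Fixed Number of Paths

We complete the proof of Theorem 2. Let $0<r<\mathbb E\log(1+\rho G)$, and let $G_b$ be the peak gain (2) of $\mathbf A_b$. By the law of large numbers, we can choose $B$ so that

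$$
\frac1B\sum_{b=1}^B\log(1+\rho G_b)>r
$$

with probability at least $1-\beta$.

On this event, the set of $(\theta_b)\in\mathbb G^B$ with $B^{-1}\sum_bI_1(\mathbf A_b\mathbf e(\theta_b))>r$ is open and nonempty. It therefore has positive Haar measure. By monotone convergence, $q_*\ge1-2\beta$ for some $L$. The choices of $B$ and $L$ depend only on $r$, $\beta$, $\rho$, the path powers, and $\mathbb G$.

Take $K_0\ge L/\beta$. Any $K_0$ of the $K\ge K_0$ users again have incommensurate delays with phase torus $\mathbb G$. Applying Corollary 8 to these users gives

$$
\liminf_{W\to\infty}C/W\ge(1-16\beta)r
$$

for $\Delta\le\Delta_0$, where $\Delta_0$ does not depend on $K$. Choose $r$ close to $\mathbb E\log(1+\rho G)$ and $\beta$ small, and reduce $\Delta_0$ as required by (5). This proves Theorem 2. ∎

### B. Trade-off between Selection Gain and Redundancy

A larger $L$ gives each user more gains to choose from, but lowers the code rate $K/(K+L-1)$. To prove Theorem 3(ii) and (iii), take

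$$
B=1,\qquad L=\Big\lceil\frac K{\log K}\Big\rceil,\qquad\beta=\frac1{\log K},
$$

and choose $r$ so that $\psi:=\psi(r)=(\log K)^2/K$. By (11),

$$
Mr=c_K+\mathcal O\Big(\frac{\log\log K}{\log K}\Big),\qquad
\frac K{K+L-1}\ge1-\frac1{\log K},\qquad L\psi\ge\log K. \tag{13}
$$

In particular, $(1-\psi)^L\le1/K$. Substituting into (12) proves part (iii).

For part (ii), we have $\mathbb G=\mathbb T^N$. Put

$$
\Psi=\Pr\big[I_1(\mathbf A_1\mathbf e(\theta))>r\,\big|\,\mathbf A_1\big],
$$

with $\theta$ uniform. Then $\mathbb E\Psi=\psi$ and $q_*=1-\mathbb E(1-\Psi)^L$. We show that $\Psi$ concentrates.

Given independent uniform $\theta$ and $\theta'$, the vectors $\mathbf A_1\mathbf e(\theta)$ and $\mathbf A_1\mathbf e(\theta')$ are standard Gaussian. Their cross-covariance is $\chi\mathbf I_M$, where

$$
\chi=\sum_p\sigma_p^2e^{-j2\pi(\theta_p-\theta_p')}.
$$

We use the following form of Gaussian hypercontractivity [15]: two jointly Gaussian standard vectors with correlation $t\in[0,1]$ both lie in a given set of probability $\psi$ with probability at most $\psi^{2/(1+t)}$. Since $I_1$ is invariant under a common phase rotation, this applies with $t=|\chi|$. Using $\psi\ge1/K$, we obtain

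$$
\mathbb E\Psi^2\le\mathbb E\,\psi^{2-2|\chi|}\le\psi^2\,\mathbb Ee^{\lambda|\chi|},\qquad\lambda=2\log K.
$$

Let $\kappa=\sum_p\sigma_p^4\le(\log K)^{-3}$. Hoeffding's inequality, applied to the real and imaginary parts of $\chi$, gives $\Pr[|\chi|>t]\le4e^{-t^2/(4\kappa)}$. Hence

$$
\frac{\operatorname{Var}\Psi}{\psi^2}\le4\lambda\int_0^\infty e^{\lambda t-t^2/(4\kappa)}dt
\le8\lambda\sqrt{\pi\kappa}\,e^{\lambda^2\kappa}=\mathcal O\big((\log K)^{-1/2}\big).
$$

By Chebyshev's inequality,

$$
1-q_*\le\Pr[\Psi<\psi/2]+e^{-L\psi/2}=\mathcal O\big((\log K)^{-1/2}\big).
$$

Together with (10) and (13), this proves part (ii). ∎

### C. Sensitivity of Sum Capacity to the Scattering Function

If all users have the scattering measure $\mu$, the AWGN bound (3) holds for every $K$. The measures $\mu_k$ of Theorem 3(iii) lie in the same rectangle as $\mu$ and have the same delay profile. At time lag $t$, their time-frequency correlation functions differ from that of $\mu$ by at most $2\pi\eta|t|$. For small enough $\eta$, a measurement of prescribed duration and accuracy cannot tell the two models apart. Yet the second model has essentially the sum capacity of a system with perfect channel knowledge.

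The effect does not need a high SNR or an extreme number of users. Take $M=1$, $\rho=1$ (0 dB), $K=100$, $L=15$, and $r=\log3$. As $\beta\to0$, the right side of (12) tends to

$$
\frac{100}{114}\big(1-(1-e^{-2})^{15}\big)\log3\approx0.85\ \text{nat/s/Hz}.
$$

At the same SNR, the AWGN capacity is $0.69$ nat/s/Hz and the coherent single-user Rayleigh capacity is $0.60$ nat/s/Hz.

## VI. Conclusions

We determined the many-user wideband noncoherent sum capacity of underspread multipath broadcast channels with generic delays. With enough paths, knowledge of the scattering functions is asymptotically as valuable as knowledge of the fading itself. The robustness established in [1] for one link therefore does not extend to the downlink.

Two problems remain open. The first is to find how much bandwidth or delay any code needs in order to obtain a given part of the gain. The second is to decide whether an unbounded gain is possible when the users have smooth scattering functions of a common shape and differ only in their delay and Doppler spreads.

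## Appendix A: Proof of Theorem 4

### 1) A General Bound

Let $\mathbb A_k$ map the band-limited input $x=(x_m)$ to the noiseless signal of user $k$ on $[0,D]$. It is almost surely Hilbert-Schmidt, because $\mathbb E\|\mathbb A_k\|_{\rm HS}^2=MWD$. Let $\mathbb Q=\mathbb E[xx^H\mid\text{fading}]$, so that $\mathbb E\operatorname{tr}\mathbb Q\le PD$.

**Lemma 10.** Let $\mathbb U$ and $\mathbb V$ be positive trace-class operators, determined by the fading, with $\mathbb A_k^H\mathbb A_k\preceq\mathbb U+\mathbb V$ for all $k$. Every code, with or without channel knowledge, whose error probabilities sum to $P_e$ satisfies

$$
(1-P_e)D\sum_kR_k\le\log2+\mathbb E\log\det(\mathbb I+\mathbb Q\mathbb U)+\sqrt{PD\,\mathbb E\operatorname{tr}\mathbb V}. \tag{14}
$$

*Proof:* The hypothesis gives contractions $\mathbb C_k$ with $\mathbb A_k=\mathbb C_k(\mathbb U+\mathbb V)^{1/2}$. Consider a receiver that knows the fading and observes $(\mathbb U+\mathbb V)^{1/2}x$ in unit white noise. It can simulate user $k$ by applying $\mathbb C_k$ and adding independent Gaussian noise of covariance $\mathbb I-\mathbb C_k\mathbb C_k^H$. It therefore decodes all messages with error probability at most $P_e$.

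By Fano's inequality and the Gaussian maximum-entropy bound, the left side of (14) is at most $\log2+\mathbb E\log\det(\mathbb I+\mathbb Q(\mathbb U+\mathbb V))$. The map $\mathbb X\mapsto\log\det(\mathbb I+\mathbb X)$ is subadditive on positive operators. Finally, $\log(1+t)\le\sqrt t$ gives

$$
\log\det(\mathbb I+\mathbb Q\mathbb V)\le\operatorname{tr}\big(\mathbb Q^{1/2}\mathbb V\mathbb Q^{1/2}\big)^{1/2}\le\sqrt{\operatorname{tr}\mathbb Q\,\operatorname{tr}\mathbb V}.
$$

Take expectations and apply the Cauchy-Schwarz inequality. ∎

The functions $\phi_i(t)=\sqrt W\operatorname{sinc}(Wt-i)$ form an orthonormal basis of the band-limited signals, and $\sum_i\phi_i(t)^2=W$. For an interval $\mathcal I$, let $\Pi_{\mathcal I}$ project onto the $\phi_i$ with $i/W\in\mathcal I$, and let $\Pi_{\mathcal I}^\perp$ project onto the remaining ones. Put $\mathcal I^+=\mathcal I+[-\tau_0,0]$.

At a point $t\in\mathcal I$ at distance $d$ from the boundary, $\sum_{i/W\notin\mathcal I}\phi_i(t)^2\le\min\{W,\mathcal O(1/d)\}$. Integrating gives

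$$
\|1_{\mathcal I^+}\Pi_{\mathcal I}^\perp\|_{\rm HS}^2\le W\tau_0+\mathcal O\big(\log(2+W|\mathcal I|)\big). \tag{15}
$$

We also use, for $\varepsilon>0$,

$$
(\mathbb X+\mathbb Y)^H(\mathbb X+\mathbb Y)\preceq(1+\varepsilon)\mathbb X^H\mathbb X+(1+\varepsilon^{-1})\mathbb Y^H\mathbb Y. \tag{16}
$$

### 2) Proof of (3)

The error probability of a user depends only on the law of its own channel. We may therefore give all users the same fading. Their common noiseless signal has bandwidth $W+2\nu_0$ and mean energy at most $PD$.

Regard this signal as the input of an unfaded channel of that bandwidth, and define the projections for that bandwidth, with $\mathcal I=[0,D)$. By (16), Lemma 10 applies with

$$
\mathbb U=(1+\varepsilon)\Pi_{\mathcal I},\qquad\mathbb V=(1+\varepsilon^{-1})\Pi_{\mathcal I}^\perp1_{\mathcal I}\Pi_{\mathcal I}^\perp.
$$

By (15), $\operatorname{tr}\mathbb V=\mathcal O(\log D)$. If $n=\operatorname{rank}\Pi_{\mathcal I}$, Jensen's inequality bounds the determinant term in (14) by $n\log(1+(1+\varepsilon)PD/n)$. Let $D\to\infty$ and then $\varepsilon\to0$.

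### 3) Proof of (4)

Let $\mathcal I=[0,D)$ and $n=\operatorname{rank}\Pi_{\mathcal I}=WD+\mathcal O(1)$. Write $\Pi$ and $\Pi^\perp$ for the two projections applied to every antenna, and put $\mathbb X_k=\Pi\mathbb A_k^H\mathbb A_k\Pi$. With $\mathbb Y_m=1_{\mathcal I}\mathbb H_{k,m}\Pi_{\mathcal I}$, we have, for $s\ge1$,

$$
\operatorname{tr}\mathbb X_k^s=\sum_{m_1,\dots,m_s}\operatorname{tr}\big(\mathbb Y_{m_1}^H\mathbb Y_{m_2}\mathbb Y_{m_2}^H\mathbb Y_{m_3}\cdots\mathbb Y_{m_s}^H\mathbb Y_{m_1}\big).
$$

By Wick's formula, the expectation is a sum over index tuples and over pairings of the factors $\mathbb Y$ with factors $\mathbb Y^H$ that have the same antenna index. Each term is the integral, against $\mu_k^{\otimes s}$, of the trace of a product of projections and unitary time-frequency shifts. One projection has rank $n$, so each term has modulus at most $n$.

The number of terms is $\mathbb E\|\mathbf h\|^{2s}$ for $\mathbf h\sim\mathcal{CN}(\mathbf 0,\mathbf I_M)$, again by Wick's formula. Hence, for $0<\lambda<1$,

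$$
\mathbb E\operatorname{tr}\big(e^{\lambda\mathbb X_k}-\mathbb I\big)\le n(1-\lambda)^{-M}.
$$

For $t\ge0$ we have $(t-\gamma)_+\le\lambda^{-1}e^{-\lambda\gamma}(e^{\lambda t}-1)$. The choice $\lambda=1-1/\gamma$ gives

$$
\mathbb E\operatorname{tr}(\mathbb X_k-\gamma\mathbb I)_+\le2e\,n\gamma^Me^{-\gamma}.
$$

By (16), Lemma 10 applies with $\mathbb U=(1+\varepsilon)\gamma\Pi$ and

$$
\mathbb V=\sum_k\Big[(1+\varepsilon)(\mathbb X_k-\gamma\mathbb I)_++(1+\varepsilon^{-1})\Pi^\perp\mathbb A_k^H\mathbb A_k\Pi^\perp\Big].
$$

The WSSUS property gives $\mathbb E\|1_{\mathcal I}\mathbb H_{k,m}\phi_i\|^2\le\|1_{\mathcal I^+}\phi_i\|^2$. By (15), the second terms in $\mathbb V$ therefore have expected trace $\mathcal O(\log D)$. By Jensen's inequality, the determinant term in (14) is at most $Mn\log(1+(1+\varepsilon)\gamma PD/(Mn))$. Let $D\to\infty$ and then $\varepsilon\to0$.

### 4) Proof of (5)

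As in the proof of (3), we may give all users the same path gains $a_p(t)$. These are band-limited, so they have smooth sample paths with $\mathbb E|a_p'|^2\le(2\pi\nu_0\sigma_p)^2$.

Put $T=\sqrt{\tau_0/\nu_0}$ and $\xi=\nu_0T=\tau_0/T=\sqrt{\Delta/2}$. Cover $[0,D)$ by the intervals $\mathcal I_i=[iT,(i+1)T)$, $0\le i<\lceil D/T\rceil$, and define

$$
\alpha_i=\max_{\theta\in\mathbb G}\Big|\sum_pa_p(iT)e^{-j2\pi\theta_p}\Big|+\sum_p\int_{\mathcal I_i}|a_p'(t)|\,dt .
$$

The $\alpha_i$ are identically distributed and do not depend on $k$. The first term has the law of $\sqrt G$, and $\mathbb EG\le N$. The second has root-mean-square value at most $2\pi\xi\sqrt N$.

On $\mathcal I_i$, the output of user $k$ depends only on $1_{\mathcal I_i^+}x$. Freezing the gains at time $iT$ gives a convolution whose norm is the first term of $\alpha_i$. The error made by freezing has norm at most the second term. Thus

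$$
\|1_{\mathcal I_i}\mathbb H_{k,1}x\|\le\alpha_i\|1_{\mathcal I_i^+}x\|\qquad\text{for every }k.
$$

By (16), Lemma 10 applies with

$$
\mathbb U=(1+\varepsilon)\sum_i\alpha_i^2\,\Pi_{\mathcal I_i},\qquad
\mathbb V=(1+\varepsilon^{-1})\sum_i\alpha_i^2\,\Pi_{\mathcal I_i}^\perp1_{\mathcal I_i^+}\Pi_{\mathcal I_i}^\perp .
$$

The operator $\mathbb U$ is diagonal in the basis $(\phi_i)$ and has rank $n=WD+o(D)$. The operator $\mathbb Q$ is deterministic, because the transmitter does not know the fading. Hadamard's inequality and the concavity of $t\mapsto\mathbb E\log(1+t\alpha_0^2)$ therefore give

$$
\mathbb E\log\det(\mathbb I+\mathbb Q\mathbb U)\le n\,\mathbb E\log\big(1+(1+\varepsilon)\alpha_0^2PD/n\big).
$$

Bound $\mathbb E\operatorname{tr}\mathbb V$ by (15), and let $D\to\infty$ and then $W\to\infty$. This yields

$$
\limsup_{W\to\infty}\frac CW\le\mathbb E\log\big(1+(1+\varepsilon)\rho\alpha_0^2\big)+\sqrt{\rho(1+\varepsilon^{-1})\,\xi\,\mathbb E\alpha_0^2}.
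$$

The function $t\mapsto\log(1+\rho t^2)$ is $\sqrt\rho$-Lipschitz. The first term is thus at most $\mathbb E\log(1+\rho G)+\varepsilon+2\pi\xi\sqrt{\rho N}$. Taking $\varepsilon=\xi^{1/3}$ proves (5). ∎

## Appendix B: Proof of Theorem 7

We may assume $q>12\beta$. Choose $\delta\in(0,1/2)$ with

$$
2\log\frac{1+2\delta}{1-2\delta}\le\beta r. \tag{17}
$$

### 1) The Inner Code

Packets have $J=\lfloor(1-2\beta)rB\ell/\log2\rfloor$ bits. For every group, every antenna, and every $u\in\mathcal U$, draw an independent codebook of $2^J$ independent codewords. A codeword consists of $B$ independent segments, each uniform on the sphere of radius $\sqrt{\ell\rho/M}$ in $\mathbb C^\ell$.

The packet $\mathsf c(u)$ selects a codeword. Its segment $b$ modulates the pulses of tile $z(u,b)$. We use the groups all of whose tiles start in $[\sqrt D,D-\sqrt D]$. Each tile has total energy $\ell\rho$, and there are at most $W/F$ tiles per block, so the energy constraint holds for large $D$.

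Since $g$ decays rapidly, the mean received signal energy outside $[0,D]$ tends to zero as $D\to\infty$, uniformly over codewords. A receiver can extend its observation to the whole line with independent white noise. By Pinsker's inequality, the result differs from the true output by $o(1)$ in total variation. We may thus assume that $y_k$ is observed on the whole line.

### 2) Self-Interference

Let $\xi=\max\{\nu_0T,\tau_0/T\}$, and require $\xi_0<\beta$. The spectra of adjacent subbands are separated by $\beta/T>\nu_0$, so different subbands do not interfere. Projecting $y_k$ onto the pulses of a tile $z$ gives

$$
\mathbf y=\sum_{m=1}^Mh_{k,m}(z)\,\mathbf x_m+\mathbf v+\mathbf w\in\mathbb C^\ell. \tag{18}
$$

The noise vectors $\mathbf w$ are standard Gaussian and independent across tiles. Every input symbol has modulus at most $\sqrt{\ell\rho}$. The entry of the self-interference $\mathbf v$ at pulse $(i,n)$ therefore has modulus at most $\sqrt{\ell\rho}\,\Xi_k[i,n]$, where

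$$
\Xi_k[i,n]=\sum_m\sum_{i'\in\mathbb Z}\Big|\langle\mathbb H_{k,m}g_{i',n},g_{i,n}\rangle-h_{k,m}(z)\,\delta[i-i']\Big|.
$$

This quantity depends only on the fading. A change of variables gives

$$
\langle\mathbb H_{k,m}g_{i',n},g_{i,n}\rangle=\iint e^{j2\pi(\nu iT-\tau nF)}A_{i-i'}(\tau/T,\nu T)\,S_{k,m}(d\tau,d\nu),
$$

where $A_i(a,b)=\int g(t+i-a)g^*(t)e^{j2\pi bt}dt$.

Orthonormality gives $A_i(0,0)=\delta[i]$. Because $g$ is a Schwartz function, the gradient of $A_i$ is $\mathcal O((1+|i|)^{-2})$, uniformly for $|a|,|b|\le1$. Replacing $iT$ by the starting time of the tile changes the exponential by at most $2\pi\ell\xi$. Bounding the mean of each term of $\Xi_k[i,n]$ by its root-mean-square value, we obtain

$$
\mathbb E\,\Xi_k[i,n]\le c_gM\ell\xi, \tag{19}
$$

with $c_g$ depending only on $g$.

### 3) Decoding a Group

We use an angle-threshold decoder (cf. [14]), which needs no channel estimate. Put $\sin^2(\mathbf x,\mathbf y)=\min_{c\in\mathbb C}\|\mathbf y-c\mathbf x\|^2/\|\mathbf y\|^2$. A codeword with segments $\mathbf x^{(b)}$ is *accepted* if

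$$
-\frac1B\sum_{b=1}^B\log\sin^2\big(\mathbf x^{(b)},\mathbf y^{(b)}\big)>(1-\beta)r,
$$

where $\mathbf y^{(b)}$ is the output on tile $z(u,b)$. A packet is *decoded* if exactly one of its codewords is accepted.

For each antenna, user $k$ looks for a label all of whose packets are decoded. If it finds one, it recovers its data by Lemma 5. Otherwise it declares an erasure.

For a given group and user, define three events.

- $\mathcal E_1$: On some tile, the Gram matrix of the $M+1$ vectors $\sqrt{M/(\ell\rho)}\,\mathbf x_m$ and $\mathbf w/\sqrt\ell$ differs from the identity by more than $\delta$ in operator norm.
- $\mathcal E_2$: Some codeword that was not transmitted is accepted.
- $\mathcal E_3$: $\sqrt{\ell\rho}\,\Xi_k[i,n]>\delta$ for some pulse of the group.

By the law of large numbers, $\Pr[\mathcal E_1]\to0$ as $\ell\to\infty$.

For a uniform $\mathbf x$ and any fixed $\mathbf y\ne\mathbf 0$, we have $\Pr[\sin^2(\mathbf x,\mathbf y)\le t]=t^{\ell-1}$ for $0\le t\le1$. Let $\Gamma_B$ be a sum of $B$ independent unit-mean exponential variables. Conditionally on the fading, the noise, and all transmitted codewords, the probability of $\mathcal E_2$ is then at most

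$$
MUe^{(1-2\beta)rB\ell}\,\Pr\big[\Gamma_B>(1-\beta)rB(\ell-1)\big].
$$

This also tends to zero as $\ell\to\infty$.

Fix $\ell$ so that both probabilities are at most $\beta$, and so that $J\ge1/\beta$ and $J\log2\ge(1-3\beta)rB\ell$. By (19), Markov's inequality, and a union bound over the $UB\ell$ pulses, we can then choose $\xi_0$ so that $\Pr[\mathcal E_3]\le\beta$.

Outside $\mathcal E_1\cup\mathcal E_3$, we have $\|\mathbf v\|\le\delta\sqrt\ell$ on every tile. With $\mathbf h=\mathbf h_k(z)$, (18) gives

$$
\|\mathbf y\|^2\ge(1-2\delta)^2\,\ell\Big(1+\frac\rho M\|\mathbf h\|^2\Big),\qquad
\|\mathbf y-h_m\mathbf x_m\|^2\le(1+2\delta)^2\,\ell\Big(1+\frac\rho M\sum_{m'\ne m}|h_{m'}|^2\Big).
$$

By (17), it follows that $-\log\sin^2(\mathbf x_m,\mathbf y)\ge I_m(\mathbf h)-\beta r$.

Consequently, if the group is favorable for $(k,m)$ and none of the three events occurs, user $k$ recovers its data from antenna $m$ correctly. It can output wrong data only on $\mathcal E_2$.

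### 4) Putting the Pieces Together

Fix the messages and a pair $(k,m)$. The events $\mathcal E_1$ are independent across groups. The events $\mathcal E_2$ are independent across groups under the conditioning above. The event $\mathcal E_3$ and the event that a group is favorable depend only on the fading. The ergodic theorem applies to them, because the schedule is periodic and the fading is mixing.

Hence, with probability tending to one as $D\to\infty$, the fraction of groups recovered correctly is at least $q-3\beta-o(1)$, and the fraction recovered wrongly is at most $\beta+o(1)$. Twice the error fraction plus the erasure fraction is then at most $1-q+4\beta+o(1)$.

Treat the $(L-1)^{K-1}J$ data bits of $(k,m)$ in a group as one symbol of an outer code with relative distance $1-q+5\beta$. This code corrects all the errors and erasures. By the Gilbert-Varshamov bound, it can be chosen with rate at least $q-5\beta-1/J\ge q-6\beta$. The total error probability, averaged over the inner codebooks, tends to zero. It therefore does so for some deterministic choice of codebooks.

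Asymptotically, at least $(1-\beta)W/(F\ell TUB)$ groups are sent per second. Summing over all $(k,m)$ gives

$$
\frac CW\ge\frac{(1-\beta)(1-3\beta)}{1+2\beta}\cdot\frac{MKr}{K+L-1}\,(q-6\beta),
$$

which implies (8). ∎

## Appendix C: Proof of Corollary 8

Take $\ell$ and $\xi_0$ from Theorem 7, and let $\Delta_0=\xi_0^2/2$. Every $T$ between $\sqrt{\tau_0/\nu_0}$ and $2\sqrt{\tau_0/\nu_0}$ then satisfies the hypothesis of that theorem.

Choose such a $T$ for which $F\sum_{k,p}n_{k,p}\tau_{k,p}$ is never a nonzero integer when the $n_{k,p}$ are integers. This excludes only countably many values. A character of $\mathbb T^{KN}$ is now trivial at $F(\boldsymbol\tau_1,\dots,\boldsymbol\tau_K)$ exactly when it is trivial on $\mathbb G^K$. By Weyl's criterion, the points $nF(\boldsymbol\tau_1,\dots,\boldsymbol\tau_K)$, $n\in\mathbb Z$, are equidistributed in $\mathbb G^K$.

Identify $\mathbb G$ with a standard torus and partition it into a finite set $\Lambda$ of congruent cubes. The *type* of subband $n$ is the element of $\Lambda^K$ whose $k$th cube contains $nF\boldsymbol\tau_k$. As $W\to\infty$, the fraction of subbands of each type tends to $|\Lambda|^{-K}$.

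### 1) The Schedule

Fix a spacing $d\ge1$. A *batch* starting in block $s$ contains one group for each array $\lambda=(\lambda_{k,l,b})\in\Lambda^{K\times L\times B}$. Tile $z(u,b)$ of this group lies in block $s+(b-1)d$, in a subband of type

$$
(\lambda_{1,u_1,b},\dots,\lambda_{K,u_K,b}).
$$

In each of its $B$ blocks, a batch needs exactly $U|\Lambda|^{KLB-K}$ subbands of every type. This number depends neither on the type nor on $W$. For large $W$, disjoint batches can therefore fill at least $(1-\beta)W/F$ subbands of these blocks. Repeating the same assignment for all $s\in\{0,\dots,d-1\}+Bd\,\mathbb Z$ gives a schedule.

### 2) The Probability of a Favorable Group

Let $t_b=(s+(b-1)d)\ell T$. On every tile $z(u,b)$ with $u_k=l$, the channel of user $k$ is $\mathbf A_k(t_b)\mathbf e(\theta)$ for some $\theta\in\lambda_{k,l,b}$. The group is therefore favorable for $(k,m)$ whenever

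$$
\max_l\frac1B\sum_{b=1}^B\ \inf_{\theta\in\lambda_{k,l,b}}I_m\big(\mathbf A_k(t_b)\mathbf e(\theta)\big)>r. \tag{20}
$$

Averaging over the groups of a batch makes the $\lambda_{k,l,b}$ independent and uniform. We may take them to be the cubes that contain the points $\theta_{l,b}$ of (9).

Suppose first that the $B$ matrices in (20) are independent. As the cubes shrink, each infimum tends to the value at $\theta_{l,b}$. By Fatou's lemma and symmetry in $m$, we can fix $\Lambda$ so that (20) has probability at least $q_*-\beta/2$.

For this $\Lambda$ and each array $\lambda$, (20) defines an open set of matrices. As $d\to\infty$, the matrices $\mathbf A_k(t_1),\dots,\mathbf A_k(t_B)$ converge in law to independent ones. By the portmanteau theorem, the averaged probability of (20) is at least $q_*-\beta$ for some $d$. Neither $\Lambda$ nor $d$ depends on $W$. Theorem 7 with $q=q_*-\beta$ now gives (10). ∎

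## Appendix D: Proof of Corollary 9

Take $B=1$, and take $\ell$ and $\xi_0$ from Theorem 7. Let $T=\sqrt{\max\{\tau_0,1/W\}/\nu_0}$. Each of $\nu_0T$, $\tau_0/T$, and $1/(WT)$ is at most $\sqrt{\Delta_0/2}$. For small $\Delta_0$, the hypothesis on $T$ in Theorem 7 therefore holds, and there are at least $(1-\beta)W/F$ subbands.

Let $d$ be a positive integer, let $Z_1,\dots,Z_K$ be distinct primes larger than $\max\{U,1/(\eta\ell T)\}$, and let $\zeta\in(0,1)$. Write $[\nu]_k$ for $\nu$ rounded toward zero to a multiple of $1/(Z_k\ell T)$, and put

$$
\Phi_k(\nu)=(1-\zeta)[\nu]_k+\zeta\nu .
$$

Then $|\Phi_k(\nu)-\nu|\le\eta$ and $|\Phi_k(\nu)|\le|\nu|$. The map $\Phi_k$ is piecewise affine with positive slope, so it preserves absolute continuity. The images $\mu_k$ of $\mu$ thus have the required form.

### 1) The Schedule

By the Chinese remainder theorem, there are integers $s_u$, $u\in\mathcal U$, that are distinct modulo $U$ and satisfy

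$$
s_u\equiv u_kd\pmod{Z_k}\qquad\text{for all }k. \tag{21}
$$

For every subband $n$ and every $s\in U\mathbb Z$, form the group whose tile $z(u,1)$ lies in subband $n$ and block $s+s_u$. These groups partition all tiles and form a schedule with a period of $U$ blocks.

### 2) The Probability of a Favorable Group

Within a group, the gains of user $k$ on tiles $u$ and $u'$ have, for each antenna, correlation

$$
\iint e^{j2\pi\Phi_k(\nu)(s_u-s_{u'})\ell T}\,\mu(d\tau,d\nu).
$$

By (21), this tends, as $\zeta\to0$, to

$$
\iint e^{j2\pi[\nu]_k(u_k-u_k')d\ell T}\,\mu(d\tau,d\nu). \tag{22}
$$

If $u_k=u_k'$, then (22) equals $1$. Otherwise it is within $2\pi Ld/Z_k$ of $\iint e^{j2\pi\nu(u_k-u_k')d\ell T}d\mu$, which tends to zero as $d\to\infty$ by the Riemann-Lebesgue lemma.

Choose first $d$ large, then the primes large, and then $\zeta$ small. The joint Gaussian law of the gains of user $k$ in a group can in this way be made arbitrarily close, weakly, to the law in which tiles with equal labels have equal gains and different labels have independent gains.

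Under that law, the group is favorable with probability $1-(1-\psi(r))^L$. The event defined by (7) is open, so the parameters can be chosen to make its probability at least $1-(1-\psi(r))^L-\beta$ for every $(k,m)$. Theorem 7 now gives (12). ∎
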